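\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\begin{document}

\title[Chaotic dynamics on manifolds with convex ends]{Chaotic dynamics of the heat semigroup on manifolds with convex ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar found the exact range of exponents and shifts for which the heat semigroup of a Damek--Ricci space is chaotic on the Lorentz spaces $L^{p,q}$. We solve the same problem without any symmetry, on manifolds whose ends are foliated by equidistant, uniformly convex hypersurfaces with mean curvature tending to a constant at an arbitrary rate. The only new obstruction is a finite dimensional space of eigenfunctions with small eigenvalues. We also show that chaos survives small oscillations of the curvature which do not decay at infinity, and that the admissible oscillation must depend on $p$.
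\end{abstract}
\maketitle

\section{Introduction and statements of the results}

The starting point of this note is a theorem of Sarkar \cite{S}. Let $-\Delta$ be the Laplace--Beltrami operator and put
\[T_t=e^{-t(\Delta-c)},\qquad c_p=4\rho^2/pp',\qquad c_\infty=0 .\]
Sarkar proved that on a Damek--Ricci (DR) space of homogeneous dimension $2\rho$, and for $1<p<\infty$, $1\le q<\infty$, the semigroup $T_t$ is chaotic on $L^{p,q}$ exactly when $p>2$ and $c>c_p$. In rank one this strengthened a result of Ji and Weber \cite{JW1}. Chaos was then established on all symmetric spaces of noncompact type by Pramanik and Sarkar \cite{PS}, and on harmonic manifolds of purely exponential volume growth by Biswas and Sarkar \cite{BS} (see also \cite{Br}). These proofs use explicit eigenfunctions and a Fourier inversion formula. For locally symmetric spaces of finite volume, \cite{JW2} gives subspace-chaos when $p<2$. In variable curvature the $L^p$ spectrum has been located in terms of parabolic regions \cite{T,CR}, but this does not tell us whether eigenfunctions span a dense subspace. Three questions arise. (1) Is any symmetry needed for chaos? (2) What can prevent it when $p$ and $c$ are in the right range? (3) Does it survive a perturbation of the metric that does not decay at infinity?

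We first fix the terminology. A strongly continuous semigroup on a Banach space is {\em hypercyclic} if it has a dense orbit, and {\em chaotic} if in addition its periodic points are dense. A semigroup is {\em subspace-chaotic} if it is chaotic on some nonzero closed invariant subspace.

Let $M$ be a complete connected noncompact Riemannian manifold of dimension $n\ge2$. We say that $M$ has {\em convex ends}, of type $(a,\Lambda)$ with $a>0$, if the following hold.
\begin{enumerate}
\item[(a)] The sectional curvature satisfies $|K|\le\Lambda$, and the injectivity radius is at least $1/\Lambda$.
\item[(b)] There is a compact domain $\Omega$ with smooth boundary $\Sigma$ whose outer normal exponential map identifies $\overline{M\setminus\Omega}$ with $[0,\infty)\times\Sigma$. Thus the metric there is $dr^2+g_r$, where $r=\operatorname{dist}(\cdot,\Omega)$.
\item[(c)] The second fundamental form $\II=\frac12\partial_rg_r$ of $\Sigma_r=(\Sigma,g_r)$ satisfies $a\,g_r\le\II\le\Lambda g_r$.
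\end{enumerate}
The topology and the metric of $\Omega$ are otherwise arbitrary. We write $h=\operatorname{tr}\II$ for the mean curvature of $\Sigma_r$, $d$ for the differential along $\Sigma_r$, and $\lambda_0$ for the bottom of the $L^2$ spectrum of $\Delta$.

\begin{thmA}
Suppose that $M$ has convex ends and that $h\to2\rho$ uniformly as $r\to\infty$. Let $1<p<\infty$ and $c\in\R$.
\begin{enumerate}
\item[(i)] For $1\le q<\infty$, $T_t$ is chaotic on $L^{p,q}(M)$ if and only if $p>2$, $c>c_p$ and $\Delta$ has no eigenfunction in $L^{p',q'}(M)$. When $p>2$, the last condition holds if $\lambda_0>c_p$ and fails if $\lambda_0<c_p$.
\item[(ii)] For $1\le q\le\infty$, $T_t$ is subspace-chaotic on $L^{p,q}(M)$ if and only if $p>2$ and $c>c_p$. For $q<\infty$ the subspace can be taken of finite codimension.
\item[(iii)] $T_t$ is chaotic on $C_0(M)$ if and only if it is subspace-chaotic on $L^\infty(M)$, if and only if $c>0$.
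\item[(iv)] If $p>2$, $q<\infty$ and $c<c_p$, then $T_t$ is not hypercyclic on $L^{p,q}(M)$.
\end{enumerate}
\end{thmA}

No rate of convergence is assumed, and only the trace of $\II$ has to converge. The DR spaces satisfy the hypothesis with $\lambda_0=\rho^2$, so the characterizations of chaos and subspace-chaos in \cite[Theorem A]{S} are special cases. In the next theorem $h$ need not converge.

\begin{thmB}
Fix $n,a,\Lambda$, $\rho>0$, $2<p<\infty$ and $\mu>c_p$. There is $\eps>0$ with the following property. If $M$ has convex ends of type $(a,\Lambda)$, $\lambda_0\ge\mu$ and
\[\limsup_{r\to\infty}\big(|h-2\rho|+|dh|\big)<\eps,\]
then $T_t$ is chaotic on $L^{p,q}(M)$ for all $c\ge\mu$ and $1\le q<\infty$.
\end{thmB}

\begin{corC} Let $1<p<\infty$ and $1\le q<\infty$.
\begin{enumerate}
\item[(i)] Let $M$ be a Cartan--Hadamard manifold with $K\le-1$ and $K\to-1$ at infinity, and let $\rho=(n-1)/2$. Then $T_t$ is chaotic on $L^{p,q}(M)$ if and only if $p>2$ and $c>c_p$.
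\item[(ii)] Let $M$ be a noncompact quotient of a rank one symmetric space of volume entropy $2\rho>0$ by a torsion free convex cocompact group with critical exponent $\delta_\Gamma$. Then $T_t$ is chaotic on $L^p(M)$ if and only if $p>2$, $c>c_p$ and $\delta_\Gamma\le2\rho/p'$.
\item[(iii)] Let $\rho=(n-1)/2$, $p>2$ and $c>c_p$. There is $\eps=\eps(n,p,c)>0$ such that $T_t$ is chaotic on $L^{p,q}(M)$ for every Cartan--Hadamard $n$-manifold with $|K+1|+|\nabla\Rm|\le\eps$.
\end{enumerate}
\end{corC}

Part (iii) applies, for instance, to the universal cover of a closed manifold whose metric is $C^3$-close to a hyperbolic one. One might hope that a single $\eps$ serves all $p>2$. We show in Proposition \ref{counter} that this is false, even if $c$ is allowed to be large. We do not know whether {\em every} Cartan--Hadamard manifold of pinched negative curvature has chaotic $T_t$ for large $p$ and $c$, nor whether the condition on $\nabla\Rm$ can be dropped.

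In place of a Fourier transform we use an a priori estimate: $\Delta-z$ is bounded below on an $\ell^s$ sum of local $L^2$ spaces, $s<2$, for all real $z>c_s$ (Propositions \ref{main} and \ref{below}). Density of eigenfunctions then follows from an argument familiar from the theory of Cowen and Douglas \cite{CD}. Our energy identities descend from Kato \cite{Ka}. Energy and commutator methods of this kind were used on manifolds, for the $L^2$ theory, in \cite{Ku,IS,VW}.

Section 2 contains preliminaries. Section 3 develops the analysis on convex ends, and Section 4 proves the two theorems. Section 5 treats the examples and the counterexample.

\section{Notation and Preliminaries}

\subsection{Generalities}
We put $p'=p/(p-1)$ and $\gamma_p=2/p-1$, so that $c_p=c_{p'}=\rho^2(1-\gamma_p^2)$. An eigenfunction is a nonzero smooth solution of $\Delta u=zu$ with $z\in\C$. Duality is taken with respect to the bilinear pairing $\int_Mfu$. The value of a constant $C>0$ may vary between occurrences.

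\subsection{Function spaces}
By (a) we can cover $M$, with bounded overlap, by balls $O_j=B(o_j,r_\Lambda)$ of a fixed radius $r_\Lambda\le1/2$. We can also choose a subordinate smooth partition of unity $\psi_j$ with $|\nabla\psi_j|+|\nabla^2\psi_j|\le C$. For $1<s<\infty$ let $X_s$ be the Banach space with norm
\[\|f\|_{X_s}=\Big(\sum_j\|f\|_{L^2(O_j)}^s\Big)^{1/s}.\]
Then $X_s^*=X_{s'}$, and $X_s\subset L^2$ if $s\le2$. We use the following standard consequences of (a); for the heat kernel see \cite{Da,LY}.
\begin{enumerate}
\item[(F1)] The heat semigroup is strongly continuous on $C_0(M)$ and on $L^{p,q}(M)$ for $1<p<\infty$, $q<\infty$. By the Gaussian bound and Schur's test, $e^{-t\Delta}$ maps $L^s$ and the finite measures into $X_s$ when $t>0$.
\item[(F2)] By interior estimates, an eigenfunction in $L^1$ or $L^{p,\infty}$ is bounded. An eigenfunction belongs to $X_s$ if and only if it belongs to $L^s$, and then it belongs to $C_0(M)$. A bounded eigenfunction satisfies $e^{-t\Delta}u=e^{-tz}u$.
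\item[(F3)] If $u,\Delta u\in X_s$, then $|\nabla u|\in X_s$, by Caccioppoli's inequality. The same holds for $L^2$ with a weight $e^{\alpha r}$.
\end{enumerate}

\subsection{Chaos and hypercyclicity}
We need the following criteria from \cite{DSW,dLE}, in the form recalled in \cite[Section 2]{S}.

\begin{theorem}\label{dsw}
Let $T_t$ be a strongly continuous semigroup on a separable Banach space $\cB\ne0$. Let $\cB_0$ be the set of vectors whose orbit tends to $0$. Let $\cB_\infty$ be the set of $x$ such that for each $\eps>0$ there are $w$ and $t>0$ with $\|w\|<\eps$ and $\|T_tw-x\|<\eps$.
\begin{enumerate}
\item[(i)] If $\cB_0$ and $\cB_\infty$ are dense, then $T_t$ is hypercyclic.
\item[(ii)] If $T_t$ is chaotic, its generator has infinitely many eigenvalues on $i\R$.
\item[(iii)] If $T_t$ is hypercyclic, the adjoint of its generator has no eigenvector, and every nonzero orbit of $T_t^*$ is unbounded.
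\end{enumerate}
\end{theorem}

\section{Manifolds with convex ends}

Throughout this section $M$ has convex ends of type $(a,\Lambda)$, $\rho>0$ is fixed, and $\eta=h-2\rho$.

\subsection{Geometry of the ends}
For $r\ge r'$ we have $e^{2a(r-r')}g_{r'}\le g_r\le e^{2\Lambda(r-r')}g_{r'}$. The logarithmic derivative in $r$ of the volume element of $\Sigma_r$ is $h$. If $w$ is real and compactly supported in $\{r>R\}$, then $\int hw^2=-2\int w\,\partial_rw$, and so
\begin{equation}\label{cheeger}
\int_M|\nabla w|^2\ge\tfrac14\Big(\inf_{r>R}h\Big)^2\int_Mw^2 .
\end{equation}
Suppose for a moment that $\eta\to0$. Then \eqref{cheeger} shows that the essential spectrum of $\Delta$ lies in $[\rho^2,\infty)$. Moreover $\operatorname{vol}\Sigma_r=e^{(2\rho+o(1))r}$. Hence H\"older's inequality gives, for $2<p<\infty$ and $\alpha>|\gamma_p|\rho$,
\begin{equation}\label{holder}
e^{\alpha r}u\in L^2\Rightarrow u\in L^{p',1},\qquad u\in L^{p,\infty}\Rightarrow e^{-\alpha r}u\in L^2 .
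\end{equation}
The second implication also holds for $p=\infty$.

We return to general $\eta$. By the Gauss equation the $\Sigma_r$ have uniformly bounded curvature. For $r\ge1$ their balls of radius $1/2$ have volume bounded below, because a thin slab over such a ball contains a ball of $M$ of fixed radius.

For each integer $m\ge2$ choose a maximal $1$-separated set $\cQ_m\subset\Sigma_m$. Choose a uniformly Lipschitz partition of unity $\{\chi^0_Q\}_{Q\in\cQ_m}$ on $\Sigma_m$, subordinate to the balls of radius $2$. Regard $\chi_Q^0$ as a function on the ends, independent of $r$, and on $\{r\ge m\}$ put
\[\chi_Q=\sum_j\chi^0_Q(o_j)\psi_j .\]
Then $\sum_{Q\in\cQ_m}\chi_Q=1$, and $\chi_Q$ is supported in the {\em cell} $[m,\infty)\times\Sigma_Q$, where $\Sigma_Q$ is an open $g_m$-ball about $Q$ of a fixed radius. The oscillation of $\chi_Q^0$ on a ball $O_j$ at height $r$ is at most $Ce^{-a(r-m)}$. Therefore
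\begin{equation}\label{chi}
|\nabla\chi_Q|+|\nabla^2\chi_Q|\le Ce^{-a(r-m)} .
\end{equation}
Write $Q\sim Q'$ if $\Sigma_Q\cap\Sigma_{Q'}\ne\emptyset$. Since $g_{m+k}\ge g_m$ for $k\geq0$, comparison of volumes gives
\begin{equation}\label{count}
\begin{aligned}
\#\{Q\in\cQ_m:Q\sim Q'\}&\le C&&(Q'\in\cQ_{m+k}),\\
\#\{Q'\in\cQ_{m+k}:Q'\sim Q\}&\le C\exp\big(k\sup\nolimits_{r\ge m}h\big)&&(Q\in\cQ_m).
\end{aligned}
\end{equation}

\subsection{Energy identities}
Functions in this subsection are real. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sigma_r)$, and let $B=d^*d$ be the Laplacian of $\Sigma_r$. For $z\ge0$ put
\[E=z-\rho^2,\quad\kappa=(1+|E|)^{1/2},\quad D=\partial_r+\rho,\quad P=-D^2+B-E .\]
Then $Pu=(\Delta-z)u+\eta\,\partial_ru$. Write $\II(v,w)$ for the integral over $\Sigma_r$ of $\II$ evaluated on the gradients of $v$ and $w$. Thus $a\|dv\|^2\le\II(v,v)\le\Lambda\|dv\|^2$. We have
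\begin{equation}\label{basic}
\begin{aligned}
\tfrac{d}{dr}(v,w)&=(Dv,w)+(v,Dw)+(\eta v,w),\\
\tfrac{d}{dr}(dv,dw)&=(dDv,dw)+(dv,dDw)-2\,\II(v,w)+(\eta\,dv,dw).
\end{aligned}
\end{equation}

Estimates that are uniform for large $z$ require a negative Sobolev norm on $\Sigma_r$. To treat all $z$ together we take $\beta\in\{0,1\}$ and set
\[G=(1+\beta B)^{-1},\qquad[v,w]=(Gv,w),\qquad[v]=[v,v]^{1/2}.\]
Then $[v]^2=\|Gv\|^2+\beta\|dGv\|^2$, and $[\cdot]$ is the norm dual to $(\|w\|^2+\beta\|dw\|^2)^{1/2}$. In particular
\begin{equation}\label{mult}
[\psi v]\le C(\|\psi\|_\infty+\beta\|d\psi\|_\infty)[v].
\end{equation}
Note that $[Bv,v]=\|dv\|^2$ if $\beta=0$, and $[Bv,v]=\|v\|^2-[v]^2$ if $\beta=1$. Define the following functions of $r$:
\[\cE(v)=[Dv]^2+\kappa^2[v]^2+[Bv,v],\qquad\cD(v)=\kappa^2\|dGv\|^2+\beta\|dGDv\|^2 .\]
Clearly $\|v\|^2\le\cE(v)$.

Assume that $|\eta|+\beta|d\eta|\le\eps$ in the range of $r$ under consideration. Then
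\begin{align}
\tfrac d{dr}[v,w]&=[Dv,w]+[v,Dw]+2\beta\,\II(Gv,Gw)+O(\eps[v][w]),\label{d1}\\
\tfrac d{dr}[Bv,v]&=2[Bv,Dv]-2\,\II(Gv,Gv)+O\big(\eps([Bv,v]+[v]^2)\big).\label{d2}
\end{align}
To get \eqref{d1}, apply \eqref{basic} to
\[[v,w]=(v,Gw)+(Gv,w)-(Gv,Gw)-\beta(dGv,dGw).\]
The terms containing $DGv$ and $DGw$ cancel, and those containing $\eta$ are bounded by means of \eqref{mult}. Formula \eqref{d2} follows from \eqref{basic}, \eqref{d1} and the two expressions for $[Bv,v]$.

Now let $\tau\ge0$, $V=e^{\tau r}v$ and $H=e^{\tau r}Pv$. Then $H=-D^2V+2\tau DV+BV-(E+\tau^2)V$. Put
\begin{gather*}
F=[DV]^2+(E+\tau^2)[V]^2-[BV,V],\qquad I=e^{2\tau r}[v,Dv],\\
\cW=[DV]^2+(\kappa^2+\tau^2)[V]^2+[BV,V].
\end{gather*}
Then $|F|+|I|\le C\cW$, and \eqref{d1}, \eqref{d2} yield
\begin{align}
F'={}&4\tau[DV]^2+2\beta\,\II(GDV,GDV)+2\big(1+\beta(E+\tau^2)\big)\II(GV,GV)\label{F}\\
&-2[H,DV]+O(\eps\cW),\notag\\
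I'={}&[DV]^2+[BV,V]-(E+\tau^2)[V]^2+2\beta e^{2\tau r}\II(Gv,GDv)\label{I}\\
&-[H,V]+O(\eps\cW).\notag
\end{align}
The constants here are independent of $z$ and $\tau$. For fixed $\tau$ we have $\cW\asymp e^{2\tau r}\cE(v)$.

\subsection{Decay of eigenfunctions}
The next two lemmas are variants of classical results of Agmon and of Rellich and Kato; compare \cite{Ka,VW}.

\begin{lemma}\label{agmon}
Suppose $\eta\to0$. Let $\Delta u=(\rho^2-\zeta^2)u$, where $\sigma=\Re\zeta>0$. If $e^{-\alpha r}u\in L^2$ for some $\alpha<\sigma$, then $e^{\alpha r}u\in L^2$ for every $\alpha<\sigma$.
\end{lemma}
\begin{proof}
Use the Hermitian product on $\Sigma_r$ and put $\Phi=\Re\big(\bar\zeta(Du,u)\big)$. Since $D^2u=Bu+\zeta^2u-\eta\,\partial_ru$, formula \eqref{basic} gives
\[\Phi'\ge(\sigma-o(1))\big(\|Du\|^2+|\zeta|^2\|u\|^2\big)\ge(2\sigma-o(1))|\Phi| .\]
If $\Phi$ were positive at a large $r$, it would grow at least like $e^{(2\sigma-o(1))r}$. This contradicts the hypothesis and (F3). So eventually $\Phi\le0$, and then $|\Phi|\le e^{-(2\sigma-o(1))r}$. Finally $\int_r^\infty\|u\|^2\le C|\Phi(r)|$.
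\end{proof}

\begin{lemma}\label{rellich}
Put $b=2\rho+a+2$. There is $\eps_0=\eps_0(a,\rho)>0$ such that, if $\limsup|\eta|<\eps_0$, $z\ge0$, $\Delta u=zu$ and $e^{br}u\in L^2$, then $u=0$.
\end{lemma}
\begin{proof}
We may assume that $u$ is real. Take $\beta=0$, $v=u$ and $\tau\ge b-1$. Then $\kappa^2+\tau^2\le C(E+\tau^2)$. For large $r$,
\[\|H\|=\|\eta(DV-(\rho+\tau)V)\|\le C\eps_0\cW^{1/2}.\]
Put $\Psi_\tau=F-aI$. By \eqref{F} and \eqref{I},
\[\Psi_\tau'\ge(4\tau-a)\|DV\|^2+a\|dV\|^2+a(E+\tau^2)\|V\|^2-C\eps_0\cW .\]
If $\eps_0$ is small, it follows that $\Psi_\tau'\ge C^{-1}\cW\ge C^{-2}|\Psi_\tau|$ for $r\ge R$. Here $C$ is independent of $z$ and $\tau$, and $R$ is independent of $\tau$.

Let $\tau_*=\sup\{\tau:e^{\tau r}u\in L^2\}\ge b$. For $b-1\le\tau<\tau_*$ the function $\Psi_\tau$ is increasing on $[R,\infty)$, and it is integrable by (F3). So it is nonpositive there. If $\tau_*<\infty$, then $\Psi_{\tau_*}\le0$ by continuity in $\tau$. Hence $\Psi_{\tau_*}$ decays exponentially, and so does $\int_r^\infty\cW\le C|\Psi_{\tau_*}(r)|$. This contradicts the definition of $\tau_*$.

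Thus $\tau_*=\infty$. For fixed $r\ge R$ we now have $0\ge e^{-2\tau r}\Psi_\tau=2\tau^2\|u\|^2+O(\tau)$ as $\tau\to\infty$. Therefore $u=0$ on $\{r\ge R\}$, and $u=0$ on $M$ by unique continuation.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{main}
Fix $n,a,\Lambda,\rho$, $1<s<2$ and $b\ge0$. Suppose either that $\beta=0$ and $J\subset(c_s,\infty)$ is compact, or that $\beta=1$ and $J=[\rho^2+1,\infty)$. Then there are $\eps,L,C>0$, depending only on these data, with the following property. If $m_0\ge2$ is an integer and $|\eta|+\beta|d\eta|\le\eps$ on $\{r\ge m_0\}$, then
\[\|\omega u\|_{X_s}\le C\|\omega(\Delta-z)u\|_{X_s}\]
for all $z\in J$, all $u\in C_c^\infty(\{r>m_0+L\})$ and all weights $\omega=e^{b\min(r,R)}$ with $R\ge0$.
\end{proposition}

\begin{proof}
Suppose not. Then for every $i\ge1$ there are data $M,m_0,z,\omega$ and a real $u\ne0$, satisfying the hypotheses with $\eps=1/i$ and $L=i$, such that $f=(\Delta-z)u$ obeys $\|\omega f\|_{X_s}\le i^{-1}\|\omega u\|_{X_s}$. We omit the index $i$ and pass to subsequences freely. Constants $C$ are independent of $i$, of the cells, and of the integers $k,l$ below.

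We may assume that $\sqrt{(-E)_+}\to\sigma$. By the choice of $J$,
\begin{equation}\label{sigma}0\le\sigma<\gamma_s\rho ,\end{equation}
and $\sigma=0$ if $\beta=1$. If $\beta=0$, then $\kappa$ is bounded. So in both cases $\cD\le C\cE$.

\smallskip
{\em Step 1: sequences of norms.} Put $v_Q=\chi_Qu$. Given nonnegative functions $A_Q(r)$ and an integer $k\ge0$, define
\[\langle A\rangle_k=\Bigg(\sum_{m\ge m_0}\omega(m)^s\sum_{Q\in\cQ_m}\Big(\int_{m+k}^{m+k+1}A_Q(r)^2\,dr\Big)^{s/2}\Bigg)^{1/s}.\]
We apply this to $\cE(v_Q)^{1/2}$, to $\cD(v_Q)^{1/2}$, to $\kappa[v_Q]$ and to
\[g_Q=[Pv_Q]+\eps\,\cE(v_Q)^{1/2}.\]
Let $N_k=\langle\cE^{1/2}\rangle_k$. Since $\|\omega u\|_{X_s}\le CN_0$, we may normalize $N_0=1$, and then $\|\omega f\|_{X_s}\to0$.

By \eqref{mult}, $\cE(\psi v)\le C\|\psi\|_{C^2(M)}^2\cE(v)$. Also, on $m\le r\le m+1$, a sum of functions $w_Q$ supported in distinct cells of level $m$ satisfies $\cE(\sum w_Q)\le C\sum\cE(w_Q)$. This is a consequence of bounded overlap; for the norm $[\cdot]$ one argues by duality, with Lipschitz cutoffs equal to $1$ on the $\Sigma_Q$.

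For $Q\in\cQ_m$ and $Q'\in\cQ_{m+k}$ we have, on $\{r\ge m+k\}$,
\[v_Q=\chi_Q\sum_{Q'\sim Q}v_{Q'},\qquad v_{Q'}=\chi_{Q'}\sum_{Q\sim Q'}v_Q .\]
We use the first identity with \eqref{count}, $s/2\le1$ and $\omega(m)\le\omega(m+k)$. We use the second with \eqref{count}, $\omega(m+k)\le e^{bk}\omega(m)$ and the support condition on $u$. They give
\begin{equation}\label{Nk}
N_k\le C\quad(k\ge0),\qquad N_k\ge C^{-k-1}\quad(0\le k\le i).
\end{equation}

Next, for $\chi=\chi_Q$,
\[P(\chi u)=\chi f+\chi\eta(Du-\rho u)-2(\partial_r\chi)Du-(\partial_r^2\chi)u+(B\chi)u-2\langle d\chi,du\rangle .\]
In the terms containing $u$ on the right we may replace $u$ by the sum of the boundedly many $v_{Q'}$ with $Q'\sim Q$ at the same level. When $\beta=1$, we write $\langle d\chi,du\rangle=(B\chi)u-d^*(u\,d\chi)$ and use $[d^*\xi]\le\|\xi\|$. Then \eqref{chi} and \eqref{mult} give
\[\langle g\rangle_k\le C\|\omega f\|_{X_s}+C(\eps+e^{-ak})N_k .\]

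By a diagonal argument we may assume that for each $k$, as $i\to\infty$,
\[N_k\to x_k,\qquad\langle\cD^{1/2}\rangle_k\to y_k,\qquad\langle\kappa[v]\rangle_k\to w_k .\]
Then $y_k+w_k\le Cx_k$, and
\begin{equation}\label{gk}\limsup_{i\to\infty}\langle g\rangle_k\le Ce^{-ak}x_k .\end{equation}
By \eqref{Nk}, the number $\tau=-\limsup_kk^{-1}\log x_k$ lies in $[0,\infty)$. From now on constants may depend on $\tau$ and $\sigma$.

\smallskip
{\em Step 2: two consequences of the energy identities.} We claim that for $0\le k<l$
\begin{equation}\label{one}
\Big(\sum_{k<j<l}e^{2\tau j}y_j^2\Big)^{1/2}\le C\Big(e^{\tau k}x_k+e^{\tau l}x_l+\sum_{j=k}^le^{(\tau-a/2)j}x_j\Big),
\end{equation}
and that, if $\tau<\sigma$, the same holds with $x_j$ in place of $y_j$ on the left.

Fix $Q\in\cQ_m$ and write $v=v_Q$, $g=g_Q$. By \eqref{F},
\[e^{-2\tau r}F'\ge C^{-1}\cD-Cg\,\cE^{1/2}.\]
Here we use that $\kappa$ is bounded if $\beta=0$, and that $1+E+\tau^2\ge\kappa^2$ if $\beta=1$. Integrate $e^{-2\tau m}F'$ against the trapezoidal function which equals $1$ on $[m+k+1,m+l]$ and vanishes outside $[m+k,m+l+1]$. Let $\int_j$ denote the integral over $[m+j,m+j+1]$. Since $|F|\le Ce^{2\tau r}\cE$, we get
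\[\sum_{k<j<l}e^{2\tau j}\!\int_j\cD\le C\Big(e^{2\tau k}\!\int_k\cE+e^{2\tau l}\!\int_l\cE+\sum_{j=k}^le^{2\tau j}\!\int_jg\,\cE^{1/2}\Big).\]
Take square roots, and then the weighted $\ell^s$ norm over the cells. On the left use Minkowski's inequality, which applies because $s\le2$. On the right, the Cauchy--Schwarz inequality bounds the $j$-th term of the sum by $e^{\tau j}(\langle g\rangle_jN_j)^{1/2}$. Letting $i\to\infty$ and using \eqref{gk}, we obtain \eqref{one}.

If $\tau<\sigma$, then $\beta=0$ and $E+\tau^2\to\tau^2-\sigma^2<0$. So \eqref{I} gives $e^{-2\tau r}I'\ge C^{-1}\cE-Cg\,\cE^{1/2}$ for large $i$, and the same argument proves the variant.

We also have, for $k\ge1$,
\begin{equation}\label{two}
x_k\le C\sum_{|j-k|\le1}\big(w_j+y_j+e^{-aj/2}x_j\big).
\end{equation}
To see this, take \eqref{I} with exponent $0$ in place of $\tau$. Integrate it against $\theta^2$, where $\theta$ is a cutoff equal to $1$ on $[m+k,m+k+1]$ and supported in $[m+k-1,m+k+2]$. Since $|2\theta\theta'I|\le\frac12\theta^2[Dv]^2+C[v]^2$, we find
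\[\int_k\cE\le C\sum_{|j-k|\le1}\int_j\big(\kappa^2[v]^2+\cD+g\,\cE^{1/2}\big).\]
Summing over the cells as before gives \eqref{two}.

\smallskip
{\em Step 3: the part of $v$ that varies slowly along $\Sigma_r$.} This is where \eqref{sigma} is used. We claim that
\begin{equation}\label{three}
w_k\le C\sum_{j\ge0}(1+j)e^{(\sigma-a)j}\big(y_{k+j}+e^{-ak}x_{k+j}\big).
\end{equation}
Fix $l>k$, and let $i$ be so large that $\eps(l+1)\le1$. Take $Q\in\cQ_m$, $r_0\in[m+k,m+k+1]$ and $r_1\in[m+l,m+l+1]$. Let $U=Gv$ on $\Sigma_{r_0}$. We may suppose $U\ne0$, and we put $\phi=e^{-B}U/\|U\|$.

By the spectral theorem, $\|\phi\|\le1$, $\|d\phi\|\le1$ and $(U,\phi)\ge\|U\|-\|dU\|$. By the heat kernel and gradient estimates on $\Sigma_{r_0}$ \cite{LY}, $\|\phi\|_\infty+\|d\phi\|_\infty\le C$. Extend $\phi$ by $\phi(r,\cdot)=e^{-\rho(r-r_0)}\phi(r_0,\cdot)$, so that $D\phi=0$. On $[r_0,r_1]$ we then have
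\[[\phi]\le\|\phi\|\le2,\qquad\|dG\phi\|\le\|d\phi\|\le2e^{-a(r-r_0)} .\]
Put $Y=(\kappa[v,\phi],[Dv,\phi])\in\R^2$. Since $[v]\le\|U\|+\|dU\|$ at $r_0$,
\begin{equation}\label{start}\kappa[v](r_0)\le|Y(r_0)|+2\cD(r_0)^{1/2}.\end{equation}
From \eqref{d1}, $D^2v=Bv-Ev-Pv$ and $[Bv,\phi]=(dGv,d\phi)$ we obtain
\[Y'=AY+O\big(e^{-a(r-r_0)}\cD^{1/2}+g\big),\qquad A=\begin{pmatrix}0&\kappa\\-E/\kappa&0\end{pmatrix}.\]
Since $A^2=-E$, we have $|e^{-tA}|\le C(1+t)e^{t\sqrt{(-E)_+}}$ for $t\ge0$, uniformly in $z\in J$. Thus for large $i$
\begin{equation}\label{duhamel}
\begin{aligned}
|Y(r_0)|\le{}&C\int_{r_0}^{r_1}(1+r-r_0)e^{\sigma(r-r_0)}\big(e^{-a(r-r_0)}\cD^{1/2}+g\big)\,dr\\
&+C(1+l-k)e^{\sigma(l-k)}|Y(r_1)| .
\end{aligned}
\end{equation}

To estimate $Y(r_1)$, note that $(w,\phi)-[w,\phi]=\beta(dGw,d\phi)$ for any $w$. Write $v=\sum\chi_Qv_{Q'}$, summed over $Q'\in\cQ_{m+l}$ with $Q'\sim Q$. On $\Sigma_{r_1}$ the functions $\phi$ and $d\phi$ are pointwise $O(e^{-\rho(l-k)})$. So $\phi$, multiplied by a Lipschitz cutoff equal to $1$ on $\Sigma_{Q'}$, has $H^1(\Sigma_{r_1})$ norm $O(e^{-\rho(l-k)})$. Therefore, at $r_1$,
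\[|Y|\le Ce^{-a(l-k)}\cD(v)^{1/2}+Ce^{-\rho(l-k)}\sum_{Q'\sim Q}\cE(v_{Q'})^{1/2}.\]
By \eqref{count} the sum has at most $Ce^{2\rho l}$ terms. We average it over $r_1$, apply H\"older's inequality, and take the weighted $\ell^s$ norm over the cells $Q$. The result is at most $Ce^{2\rho l/s'}N_0$.

Now combine this with \eqref{start} and \eqref{duhamel}. We average over $r_1$, take the $L^2$ norm in $r_0$ and the weighted $\ell^s$ norm over the cells, and let $i\to\infty$. As $2\rho/s'-\rho=-\gamma_s\rho$, we obtain
\[w_k\le C\sum_{j=0}^{l-k}(1+j)e^{(\sigma-a)j}\big(y_{k+j}+e^{-ak}x_{k+j}\big)+Ce^{\rho k}\,l\,e^{(\sigma-\gamma_s\rho)l}.\]
By \eqref{sigma} the last term tends to $0$ as $l\to\infty$. This proves \eqref{three}.

\smallskip
{\em Step 4: conclusion.} We use P\'olya's device of peaks. For each integer $\nu\ge1$ there is $k_\nu\ge\nu$ such that
\begin{equation}\label{peak}e^{\tau j}x_{k_\nu+j}\le e^{|j|/\nu}x_{k_\nu}\qquad(j\ge-k_\nu).\end{equation}
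Indeed, $\xi_k=e^{\tau k}x_k$ satisfies $\limsup\xi_k^{1/k}=1$. So for each integer $k'\ge0$ the sequence $\xi_ke^{-|k-k'|/\nu}$ attains its maximum, and any maximizer satisfies \eqref{peak}. If the maximizers stayed bounded as $k'\to\infty$, then $\xi_{k'}$ would decay exponentially, which it does not.

Along a subsequence in $\nu$, the quantities $e^{\tau j}x_{k_\nu+j}/x_{k_\nu}$ converge to limits $\bar x_j$ for all $j\in\mathbb Z$. Likewise $e^{\tau j}y_{k_\nu+j}/x_{k_\nu}\to\bar y_j$ and $e^{\tau j}w_{k_\nu+j}/x_{k_\nu}\to\bar w_j$. These sequences are bounded, and $\bar x_0=1$. The terms with an extra decaying exponential in \eqref{one} and \eqref{two} disappear in the limit, so
\begin{equation}\label{limit}
\sum_{k<j<l}\bar y_j^2\le C(\bar x_k+\bar x_l)^2,\qquad\bar x_k\le C\sum_{|j-k|\le1}(\bar w_j+\bar y_j).
\end{equation}

If $\tau<\sigma$, the first inequality holds with $\bar x_j$ on the left. Then $\bar x\in\ell^2$, and letting $k\to-\infty$, $l\to\infty$ gives $\bar x=0$.

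If $\tau\ge\sigma$, then \eqref{peak} allows us to pass to the limit in \eqref{three} by dominated convergence. This gives
\[\bar w_k\le C\sum_{j\ge0}(1+j)e^{-aj}\bar y_{k+j}.\]
By \eqref{limit}, $\bar y\in\ell^2$. Hence $\bar w_k$, and then $\bar x_k$, tend to $0$ as $|k|\to\infty$. Now \eqref{limit} forces $\bar y=0$, and so $\bar w=0$ and $\bar x=0$.

In both cases we have contradicted $\bar x_0=1$.
\end{proof}

\subsection{Completeness of the eigenfunctions}
We regard $\Delta$ as a closed operator on $X_s$ with domain $\{u\in X_s:\Delta u\in X_s\}$.

\begin{proposition}\label{below}
Let $1<s<2$ and $\mu>c_s$. There is $\eps=\eps(n,a,\Lambda,\rho,s,\mu)>0$ such that the following holds. If either $\eta\to0$ or $\limsup(|\eta|+|d\eta|)<\eps$, then $\Delta-z$ is bounded below on $X_s$ for every real $z\ge\mu$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{main} with $b$ as in Lemma \ref{rellich}. If $\eta\to0$, take $\beta=0$ and $J=\{z\}$. In the other case, cover $[\mu,\infty)$ by $[\mu,\mu+\rho^2+1]$ and $[\rho^2+1,\infty)$. Take for $\eps$ the least of the two resulting constants and $\eps_0$.

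By (F3), cutoffs at infinity and local smoothing, the estimate extends to elements of the domain that are supported far enough out. Apply it to $u$ multiplied by a fixed cutoff vanishing on a large compact set. We get a relatively compact open set $\Omega'$ such that
\[\|\omega u\|_{X_s}\le C\|\omega(\Delta-z)u\|_{X_s}+C\|u\|_{H^1(\Omega')}\]
for all $u$ in the domain, with $C$ independent of the parameter $R$ in $\omega$.

If $\Delta u=zu$, then letting $R\to\infty$ shows that $e^{br}u\in X_s\subset L^2$. So $u=0$ by Lemma \ref{rellich}. Now take $R=0$. Restriction from the domain to $H^1(\Omega')$ is compact, by elliptic regularity. Since $\Delta-z$ is injective, the usual compactness argument removes the last term.
\end{proof}

The set of $z\in\C$ for which $\Delta-z$ is bounded below on $X_s$ is open. In the situation of Proposition \ref{below}, let $\cU$ be its connected component containing $[\mu,\infty)$.

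\begin{proposition}\label{complete}
Let $Z\subset\cU$ have an accumulation point in $\cU$. Suppose that $f\in X_s$ annihilates every eigenfunction in $X_{s'}$ with eigenvalue in $Z$. Then the $L^2$ spectral measure of $f$ vanishes on $[\mu,\infty)$.
\end{proposition}
\begin{proof}
For $z\in\cU$ the range of $\Delta-z$ is closed, and a functional annihilating it is a solution of $\Delta u=zu$ in $X_{s'}$. Hence $Z$ is contained in the set $Z_f$ of those $z\in\cU$ for which $f$ lies in this range.

Let $z_0\in\cU$ be an accumulation point of $Z_f$. Choose $z_j\to z_0$ with $z_j\ne z_0$ and $(\Delta-z_j)u_j=f$. The $u_j$ are bounded, so $(\Delta-z_0)u_j\to f$. Therefore $f=(\Delta-z_0)f_1$ for some $f_1$. Moreover
\[(\Delta-z_j)(u_j-f_1)=(z_j-z_0)f_1,\]
so $z_j\in Z_{f_1}$. By induction we obtain $f_0=f,f_1,f_2,\dots$ with $(\Delta-z_0)f_{k+1}=f_k$ and $\|f_k\|_{X_s}\le C^k\|f\|_{X_s}$. The series $u(z)=\sum_{k\ge0}(z-z_0)^kf_{k+1}$ solves $(\Delta-z)u(z)=f$ near $z_0$.

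Thus the accumulation points of $Z_f$ form a nonempty open and closed subset of $\cU$. So $Z_f=\cU$, and the unique solution $u(z)$ is holomorphic on $\cU$ with values in $X_s\subset L^2$. As $M$ is complete, $u(z)$ is the $L^2$ resolvent applied to $f$ when $z\notin\R$. Since it is continuous across $\cU\cap\R$, Stone's formula gives the assertion.
\end{proof}

\section{Proof of Theorem A and Theorem B}

We begin with an argument common to both theorems. Let $\cB=L^{p,q}(M)$ with $2<p<\infty$ and $q<\infty$, or let $\cB=C_0(M)$ and $p=\infty$. Let $c_p<\mu\le c$. Choose $s\in(p',2)$ with $c_s<\mu$, and assume that one of the hypotheses of Proposition \ref{below} holds. Then $c\in\cU$, so each of the sets
\[Z_\pm=\{z\in\cU\setminus\R:\pm(\Re z-c)>0\},\qquad Z_0=(\cU\setminus\R)\cap(c+i\Q)\]
accumulates at a point of $\cU$. Let $W_\pm$ and $W_0$ be the spans of the eigenfunctions in $X_{s'}$ with eigenvalues in these sets.

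By (F2) and $s'<p$, these eigenfunctions lie in $L^{s'}\cap C_0\subset\cB$ and satisfy $T_tu=e^{-t(z-c)}u$. It follows that $W_+\subset\cB_0$, that $W_-\subset\cB_\infty$, and that $W_0$ consists of periodic points.

Suppose that $\varphi\in\cB^*$ annihilates one of these three spaces. Either $\varphi$ lies in $L^{p',q'}\subset L^1+L^s$, or it is a finite measure. So by (F1), $e^{-t\Delta}\varphi\in X_s$ for $t>0$, and this function annihilates the same space. By Proposition \ref{complete},
\begin{equation}\label{low}\text{the spectral measure of }e^{-t\Delta}\varphi\text{ is carried by }[0,\mu).\end{equation}

\begin{proof}[Proof of Theorem B]
Take $\eps$ from Proposition \ref{below}. Since $\lambda_0\ge\mu$, \eqref{low} gives $e^{-t\Delta}\varphi=0$ for all $t>0$, and so $\varphi=0$. Hence $W_+$, $W_-$ and $W_0$ are dense, and $T_t$ is chaotic by Theorem \ref{dsw}(i).
\end{proof}

\begin{proof}[Proof of Theorem A]
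{\em Sufficiency in} (i)--(iii). Let $p>2$ and $c>c_p$, and choose $\mu$ with $c_p<\mu<\min(c,\rho^2)$. Let $\cN$ be the span of the eigenfunctions of $\Delta$ that lie in $\cB^*$. By (F2) these belong to $X_s\subset L^2$. Their eigenvalues are therefore real, and they are smaller than $\mu$ by Proposition \ref{below}. The spectrum in $[0,\mu]$ consists of finitely many eigenvalues of finite multiplicity, so $\dim\cN<\infty$. Since $\mu$ may be arbitrarily close to $c_p$, the eigenvalues occurring in $\cN$ are at most $c_p$.

Let $\varphi$ be as in \eqref{low}. Then $e^{-t\Delta}\varphi$ is a finite sum of $L^2$ eigenfunctions with distinct eigenvalues. Each summand is obtained by applying a polynomial in $e^{-\Delta}$ to $e^{-t\Delta}\varphi$, so it lies in $\cB^*$. Thus $e^{-t\Delta}\varphi\in\cN$, and letting $t\to0$ gives $\varphi\in\cN$. Conversely $\cN$ annihilates $W_\pm$ and $W_0$, because the eigenvalues defining these spaces are not real.

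Hence each of the three spaces is dense in the closed invariant subspace $\cN^\perp\subset\cB$, which has finite codimension. By Theorem \ref{dsw}(i), $T_t$ is chaotic on $\cN^\perp$. This proves sufficiency in (i), and in (ii) for $q<\infty$. For $q=\infty$, take the closure in $L^{p,\infty}$ of the subspace obtained for $q=1$; chaos passes through a continuous inclusion with dense range.

If $\lambda_0>c_p$, then $\cN=0$. In particular $\cN=0$ for $\cB=C_0(M)$, since $\lambda_0=0$ would give a nonzero constant in $L^2$, whereas $M$ has infinite volume. This proves sufficiency in (iii).

If $\lambda_0<c_p$, then $\lambda_0$ is an $L^2$ eigenvalue and $\sqrt{\rho^2-\lambda_0}>|\gamma_p|\rho$. By Lemma \ref{agmon} and \eqref{holder}, its eigenfunction lies in $L^{p',1}\subset L^{p',q'}$.

\smallskip
{\em Necessity in} (i)--(iii). If $\Delta$ has an eigenfunction in $L^{p',q'}$, then $T_t$ is not hypercyclic on $L^{p,q}$, by Theorem \ref{dsw}(iii).

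Now suppose that $T_t$ is subspace-chaotic on $L^{p,q}$ or on $L^\infty$. By Theorem \ref{dsw}(ii) there is an eigenfunction $u\in L^{p,\infty}$ with a non-real eigenvalue $z$ such that $\Re z=c$. Write $z=\rho^2-\zeta^2$ with $\sigma=\Re\zeta>0$ and $\Im\zeta\ne0$.

If $p\le2$, then $u$ lies in every $L^{p_1}$ with $p_1>2$, by (F2). So $e^{-\alpha r}u\in L^2$ for every $\alpha>0$, by \eqref{holder}. If $2<p\le\infty$ and $c\le c_p$, then
\[\rho^2-\sigma^2<\Re z\le\rho^2(1-\gamma_p^2).\]
So $\sigma>|\gamma_p|\rho$, and \eqref{holder} gives $e^{-\alpha r}u\in L^2$ for some $\alpha<\sigma$. In either case Lemma \ref{agmon} shows that $u\in L^2$. This is impossible for non-real $z$.

\smallskip
{\em Proof of} (iv). The case $\lambda_0<c_p$ has been settled above, so let $\lambda_0\ge c_p>c$. Choose $\alpha>|\gamma_p|\rho$ with $\rho^2-\alpha^2>c$. Take functions of $r$ with $\theta_1^2+\theta_2^2=1$ and gradients $O(1/R)$, such that $\theta_1=1$ for $r\le R/2$ and $\theta_1=0$ for $r\ge R$. Bound the Dirichlet integral of $\theta_1w$ from below by means of $\lambda_0$, and that of $\theta_2w$ by \eqref{cheeger}. For large $R$ this gives
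\[\int_M|\nabla w|^2-\alpha^2\int_{r>R}w^2\ge c\int_Mw^2\qquad(w\in H^1(M)).\]
Let $0\ne\varphi\in C_c^\infty(M)$ be real, let $\psi$ be a bounded truncation of $\alpha(r-R)_+$, and put $w=e^\psi T_t\varphi$. As in Davies' method \cite{Da},
\[\frac12\frac d{dt}\int w^2=\int\big(cw^2+|\nabla\psi|^2w^2-|\nabla w|^2\big)\le0 .\]
Removing the truncation, we see that $e^{\alpha r}T_t\varphi$ is bounded in $L^2$. By \eqref{holder}, $T_t\varphi$ is bounded in $L^{p',q'}$. So Theorem \ref{dsw}(iii) applies.
\end{proof}

\section{Examples and the limits of Theorem B}

We write $S$ for the shape operator of $\Sigma_r$. It satisfies the Riccati equation $\partial_rS+S^2+R_N=0$, where $R_N=\Rm(\cdot,\partial_r)\partial_r$.

\subsection{Damek--Ricci spaces}
A DR space is a homogeneous, real analytic Cartan--Hadamard manifold with $\lambda_0=\rho^2$, and the mean curvature of its spheres tends to $2\rho$. We take for $\Omega$ a large ball. Only the lower bound in (c) needs proof.

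If it failed for arbitrarily large spheres, homogeneity would give in the limit a perpendicular Jacobi field $Y$ with $|Y(0)|=1$, $|Y|'(0)=0$ and $|Y|\le1$ on $(-\infty,0]$. By convexity $|Y|=1$ on this half-line, and by analyticity on all of $\R$. However, a harmonic manifold of purely exponential volume growth has Anosov geodesic flow \cite{Kn}, and so has no nonzero bounded perpendicular Jacobi field. Thus Theorem A applies to DR spaces.

\subsection{Proof of Corollary C}
(i) Take for $\Omega$ a ball. Riccati comparison gives $S\to\mathrm{Id}$ uniformly, and McKean's inequality gives $\lambda_0\ge\rho^2$. Now apply Theorem A(i).

(ii) Take for $\Omega$ a smooth compact convex neighbourhood of the convex core \cite{PP}, enlarged if necessary. Since $R_N$ is parallel along geodesics, the Riccati equation shows that $S-\sqrt{-R_N}\to0$ exponentially. So $M$ has convex ends, $h\to2\rho$ and $\operatorname{vol}\Sigma_r\asymp e^{2\rho r}$.

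By \cite{Su,Co}, $\lambda_0=\rho^2$ if $\delta_\Gamma\le\rho$, and $\lambda_0=\delta_\Gamma(2\rho-\delta_\Gamma)$ otherwise. For $p>2$ it follows that $\lambda_0-c_p$ has the sign of $2\rho/p'-\delta_\Gamma$. Theorem A(i) therefore settles every case except $\delta_\Gamma=2\rho/p'$.

In that case the proof of Theorem A shows that only the ground state could lie in $L^{p'}$. The ground state is the Poisson integral of the Patterson--Sullivan measure, so it is at least $C^{-1}e^{-\delta_\Gamma r}$. Hence it is not in $L^{p'}$.

(iii) Take for $\Omega$ a large ball. By comparison $S=\mathrm{Id}+O(\eps)$, so the ends have type $(1/2,2)$ and $h=2\rho+O(\eps)$. Differentiate the Riccati equation with the Levi-Civita connection $\nabla^\Sigma$ of $g_r$. We have $\nabla^\Sigma R_N=O(\eps)$. The $r$-derivative of the connection is linear in $\nabla^\Sigma S$ and acts on $S$ by a commutator, so it contributes $O(\eps|\nabla^\Sigma S|)$. It follows that
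\[\partial_r|\nabla^\Sigma S|\le-(3-C\eps)|\nabla^\Sigma S|+C\eps .\]
Hence $\limsup|dh|\le C\eps$. Also $\lambda_0\ge(1-\eps)\rho^2$ by McKean's inequality. For small $\eps$, Theorem B applies with $\mu=\min\big(c,(c_p+\rho^2)/2\big)$. \qed

\subsection{The oscillation must depend on $p$}
The following construction uses a resonance of von Neumann--Wigner type. Related constructions of embedded eigenvalues are given in \cite{JL}.

\begin{proposition}\label{counter}
For every $n\ge2$ and $\eps>0$ there are a Cartan--Hadamard $n$-manifold with $|K+1|+|\nabla\Rm|\le\eps$ and a number $p_0>2$ such that $T_t$ is not hypercyclic on $L^p$ for any $2<p<p_0$ and any $c\in\R$.
\end{proposition}
\begin{proof}
Consider a metric $dr^2+\psi(r)^2g_{S^{n-1}}$ on $\R^n$, with $r$ now the distance from the origin. Put $\rho=(n-1)/2$ and $\eta=(n-1)\psi'/\psi-2\rho$. For a real radial function $u$ write $u=A\sin\vartheta$ and $u'+\rho u=A\cos\vartheta$. The equation $\Delta u=(\rho^2+1)u$ is equivalent to
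\[\vartheta'=1+\eta\sin\vartheta\,(\cos\vartheta-\rho\sin\vartheta),\qquad\big(\log(\psi^{n-1}A^2)\big)'=\eta\,\Theta(\vartheta),\]
where $\Theta(\vartheta)=\rho\sin2\vartheta-\cos2\vartheta$.

For $r\le1$ take $\psi=\sinh r$, and let $u$ be the regular radial solution. For $r\ge1$ continue $\vartheta$ by solving the first equation with
\[\eta=(n-1)(\coth r-1)-\delta\,\theta(r)\,\Theta(\vartheta).\]
Here $\delta>0$ is small, and $\theta$ is smooth, vanishes for $r\le1$ and equals $1$ for $r\ge2$. This determines $\psi$, and then $A$, on the whole half-line.

The function $\psi'/\psi-\coth r$ is $O(\delta)$ together with its first two derivatives. So $|K+1|+|\nabla\Rm|=O(\delta)$. For large $r$ we have $1/2\le\vartheta'\le2$, and hence $\int_2^r\Theta(\vartheta)^2\ge C^{-1}r-C$. The second equation now shows that $\psi^{n-1}A^2$ decays exponentially. Thus $e^{\alpha r}u\in L^2$ for some $\alpha>0$. The volume grows at most exponentially, so H\"older's inequality gives $u\in L^{p'}$ for all $p>2$ close enough to $2$. Theorem \ref{dsw}(iii) completes the proof.
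\end{proof}

\end{document}
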